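\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Separability of Arbitrary Graded Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\begin{abstract}
We give a trace criterion which decides when a ring graded by a groupoid is separable over the subring supported on a wide subgroupoid. Nothing is assumed about the grading, and the ring need not have an identity or local units. The criterion contains the theorem of Nystedt, \"Oinert and Pinedo on epsilon-strongly graded rings and the theorem of Cristiano and Lundstr\"om on strongly groupoid graded rings. We then describe the unital group graded rings that are separable over their principal components: after Henselization of the central elements of trivial degree, such a ring has a full corner which is a finite product of rings strongly graded by finite groups. Le Bruyn, Van den Bergh and Van Oystaeyen asked whether separability forces a grading to be strong. We show that the ring is strongly graded by its support if the principal component has local center, or is commutative and indecomposable, and that this can fail for a prime hereditary principal component. We also obtain a bound on projective dimensions without any flatness assumption, and a biseparable extension which is not quasi-Frobenius.
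\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of an associative, not necessarily unital, ring $S$. The extension $S/R$ is \emph{separable} if the multiplication map $m : S \otimes_R S \to S$ has a section which is a homomorphism of $S$-bimodules. If $S$ is unital, this amounts to the existence of a \emph{separability element}, that is, an element $y \in S \otimes_R S$ with $m(y)=1$ and $sy=ys$ for all $s \in S$. Separability is the mechanism behind Maschke's theorem and its many variants, and it has been studied at length for graded rings and graded module categories (see e.g. \cite{BLP,BP,CLP,CGN,CL,LVV,NVV,NOP,delRio,TV}).

The strongest trace criteria available for graded rings go in two directions (see Theorem~\ref{thm:NOP} and Theorem~\ref{thm:CL}). In the first one, $S$ is unital and graded by a group $G$ with identity $e$, and $R=S_e$ is the \emph{principal component}. The grading is \emph{epsilon-strong} if there are elements $\epsilon_g \in S_gS_{g^{-1}}$ such that $\epsilon_g s = s = s\epsilon_{g^{-1}}$ for all $g \in G$ and $s \in S_g$ (see \cite[Proposition 7]{NOP}). It is \emph{strong} if all $\epsilon_g$ equal $1$. Write $\epsilon_g = \sum_i u_iv_i$ with $u_i \in S_g$ and $v_i \in S_{g^{-1}}$, and put $\gamma_g(z) = \sum_i u_izv_i$ for $z$ in the center $Z(R)$.

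\begin{thm}[Nystedt, \"Oinert and Pinedo \cite{NOP}]\label{thm:NOP}
For an epsilon-strongly graded ring $S$, the extension $S/S_e$ is separable if and only if some $z \in Z(S_e)$ satisfies $z\epsilon_g=0$ for almost all $g \in G$ and $\sum_{g \in G}\gamma_g(z)=1$.
\end{thm}

This includes the criterion of N\u{a}st\u{a}sescu, Van den Bergh and Van Oystaeyen \cite{NVV} for strong gradings and that of Bagio, Lazzarin and Paques \cite{BLP} for unital partial crossed products.

In the second direction the grading stays strong, but the extension is more general. Let $\Gamma$ be a groupoid, with set of objects $\Gamma_0 \subseteq \Gamma$ and with domain and range maps $d$ and $r$. The product $gh$ is defined when $d(g)=r(h)$. A \emph{$\Gamma$-grading} on $S$ is an additive decomposition $S=\oplus_{g \in \Gamma}S_g$ such that $S_gS_h \subseteq S_{gh}$ if $gh$ is defined, and $S_gS_h=\{0\}$ otherwise. For $Y \subseteq \Gamma$ we put $S_Y=\oplus_{g \in Y}S_g$. The grading is \emph{strong} if $S_gS_h=S_{gh}$ whenever $gh$ is defined. It is \emph{object unital} if there are $1_e \in S_e$, for $e \in \Gamma_0$, such that $1_{r(g)}s=s=s1_{d(g)}$ for all $g \in \Gamma$ and $s \in S_g$. A subgroupoid is \emph{wide} if it contains $\Gamma_0$. The next result extends \cite{CLP} and \cite{TV}; we return to the relative trace occurring in it in Remark~\ref{rem:recover}.

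\begin{thm}[Cristiano and Lundstr\"om \cite{CL}]\label{thm:CL}
Let $S$ be object unital and strongly graded by $\Gamma$, and let $\Delta$ be a wide subgroupoid with isotropy groupoid $\Lambda$. Then $S/S_\Delta$ is separable if and only if each connected component of $\Gamma$ has an object $e$ such that $1_e$ is the relative trace at $e$ of an element of $S_{\Gamma_0}$ which commutes with $S_\Lambda$.
\end{thm}

The case of gradings that are not strong is left open in \cite[Section 3]{CL}. In both theorems the hypothesis on the grading is needed even to state the result, since without it there are no maps $\gamma_g$.

In this article, we remove all hypotheses on the grading and on the ring. The idea is to replace the single element $z$ by a family which plays the role of all its conjugates $\gamma_g(z)$ at once. For any $\Gamma$-graded ring and any wide subgroupoid we define a ring $\cI$ of \emph{admissible families} and a trace map on it (see Definition~\ref{def:families} and Definition~\ref{def:trace}). Recall that $S$ is \emph{firm} if the multiplication map $S \otimes_S S \to S$ is bijective. This is automatic if $S$ has an identity or local units.

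\begin{thm}\label{thm:main}
Let $S$ be any ring graded by a groupoid $\Gamma$, and let $\Delta$ be a wide subgroupoid of $\Gamma$. Then $S/S_\Delta$ is separable if and only if $S$ is firm and $\id_S \in \tr(\cI)$.
\end{thm}

For unital rings graded by groups, the criterion takes the following form.

\begin{thm}\label{thm:unital}
Let $S$ be any unital ring graded by a group $G$, and let $H$ be a subgroup of $G$. Then $S/S_H$ is separable if and only if there are elements $c_x \in \sum_{g \in x}S_gS_{g^{-1}}$, for $x \in G/H$, almost all of them zero, such that
\[
\sum_{x \in G/H}c_x=1 \qquad \text{and} \qquad sc_x=c_{hx}s \quad \text{for all } h \in G,\ s \in S_h,\ x \in G/H .
\]
\end{thm}

Necessity is proved as in \cite{NVV,NOP}, by multiplying out the components of a separability element. The difficulty lies in the converse. For a general grading, the $c_x$ have no canonical lifts to $S \otimes_{S_H} S$. We show that a \emph{product} of two admissible families does have a canonical lift. We then use an integral polynomial identity, coming from the birthday problem, to turn a family of trace one into a product of trace one.

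The article is organized as follows.

In Section~\ref{sec:families}, we introduce admissible families and their trace, and we prove the polynomial identity (see Proposition~\ref{prop:birthday}).

In Section~\ref{sec:separability}, we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:unital}, and we explain how they contain the earlier criteria (see Corollary~\ref{cor:epsilon} and Remark~\ref{rem:recover}).

In Section~\ref{sec:hereditary}, we show that semisimplicity, hereditarity and every bound on the global dimension pass from $S_H$ to $S$ when $S/S_H$ is separable (see Theorem~\ref{thm:pd}).

In Section~\ref{sec:corners}, we describe the unital group graded rings that are separable over $S_e$ in terms of strongly graded rings (see Theorem~\ref{thm:structure}). For finite-dimensional algebras, and for orders over complete local rings, the description says that they are exactly the endomorphism rings of certain graded projective modules (see Remark~\ref{rem:end}).

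In Section~\ref{sec:strong}, we consider the question from \cite[Remark II.5.1.6]{LVV} of whether separability over $S_e$ implies that the grading is strong. The counterexample in \cite{NOP} relies on non-trivial central idempotents of $S_e$. We show that $S$ is strongly graded by its support if $Z(S_e)$ is local, or if $S_e$ is commutative and indecomposable (see Theorem~\ref{thm:LVV}).

In Section~\ref{sec:examples}, we give separable extensions to which neither Theorem~\ref{thm:NOP} nor Theorem~\ref{thm:CL} applies. One is a counterexample to the question from \cite{LVV} with a prime principal component (see Proposition~\ref{prop:prime}). Another answers a question of Caenepeel and Kadison \cite{CK} (see Proposition~\ref{prop:QF}).

\section{Admissible Families}\label{sec:families}

In this section, we define the trace map (see Definition~\ref{def:trace}) and show that a family of trace one can be made divisible by any of its own powers (see Proposition~\ref{prop:birthday}). Here and in Section~\ref{sec:separability}, $S$ is a ring graded by a groupoid $\Gamma$, $\Delta$ is a wide subgroupoid, and $R=S_\Delta$.

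The cosets $g\Delta=\{g\delta \mid \delta \in \Delta,\ r(\delta)=d(g)\}$ partition $\Gamma$. Let $X$ be the set of these cosets. All elements of $x \in X$ have the same range $r(x)$, and we put $X_e=\{x \in X \mid r(x)=e\}$ for $e \in \Gamma_0$. Each $h \in \Gamma$ gives a bijection $X_{d(h)} \to X_{r(h)}$, $x \mapsto hx$. We have $S=\oplus_{x \in X}S_x$ as right $R$-modules, and $S_xS$ is a graded right ideal of $S$.

\begin{defi}\label{def:families}
A family $\lambda=(\lambda_x)_{x \in X}$ of additive maps $S \to S$ is called \emph{equivariant} if, for all $x \in X$, $h \in \Gamma$, $s \in S_h$ and $t \in S$:
\begin{itemize}
\item[(A1)] $\lambda_x(s) \in S_h$, and $\lambda_x(s)=0$ if $r(x) \neq r(h)$;
\item[(A2)] $\lambda_x(st)=\lambda_x(s)t$;
\item[(A3)] $\lambda_{hx}(st)=s\lambda_x(t)$ if $d(h)=r(x)$.
\end{itemize}
It is called \emph{admissible} if, in addition:
\begin{itemize}
\item[(A4)] $\lambda_x(S) \subseteq S_xS$ for all $x \in X$;
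\item[(A5)] for each $s \in S$, $\lambda_x(s)=0$ for almost all $x \in X$.
\end{itemize}
The sets of equivariant and admissible families are denoted by $\cZ$ and $\cI$, respectively. They are rings under componentwise addition and composition.
\end{defi}

\begin{defi}\label{def:trace}
The \emph{trace} of $\lambda \in \cI$ is the map $\tr(\lambda) : S \to S$ given by $\tr(\lambda)(s)=\sum_{x \in X}\lambda_x(s)$.
\end{defi}

\begin{prop}\label{prop:commute}
Suppose that $S=S^2$. Then $\lambda_x\mu_y=\mu_y\lambda_x$ for all $\lambda,\mu \in \cZ$ and $x,y \in X$. In particular, $\cZ$ is commutative and $\cI$ is an ideal of $\cZ$.
\end{prop}

\begin{proof}
It is enough to evaluate both maps at $st$, where $s \in S_h$ and $t \in S$. If $r(y) \neq r(h)$, both values are zero by (A1). Otherwise $y=hy'$ for some $y' \in X$. Since $\lambda_x(s) \in S_h$, we get
\[
\lambda_x\mu_y(st)=\lambda_x\big(s\mu_{y'}(t)\big)=\lambda_x(s)\mu_{y'}(t)=\mu_y\big(\lambda_x(s)t\big)=\mu_y\lambda_x(st).
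\]
If $\lambda \in \cI$ and $\mu \in \cZ$, then $\lambda\mu$ satisfies (A4) and $\mu\lambda$ satisfies (A5). These two families are equal, so $\cI$ is an ideal.
\end{proof}

\begin{prop}\label{prop:birthday}
Suppose that $S=S^2$ and that $\lambda \in \cI$ satisfies $\tr(\lambda)=\id_S$. For every $n \geq 1$ there is $\kappa \in \cZ$ with $\tr(\lambda^n\kappa)=\id_S$.
\end{prop}

\begin{proof}
We first treat $n=2$. Fix $e \in \Gamma_0$ and put $S^e=\oplus_{r(h)=e}S_h$. The maps $\lambda_x$, for $x \in X_e$, are commuting endomorphisms of $S^e$ whose sum is the identity. For a finite set $F \subseteq X_e$, let $\lambda_F=\prod_{x \in F}\lambda_x$, the empty product being the identity of $S^e$. For $s \in S^e$ we have $\lambda_F(s)=0$ unless $F$ lies in the finite set $\{x \mid \lambda_x(s) \neq 0\}$. Hence all sums below are finite when evaluated at an element. For $x \in X_e$, define
\[
\kappa_x=\sum_{F \subseteq X_e \setminus \{x\}}(|F|+1)!\,\lambda_F
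\]
on $S^e$, and let $\kappa_x$ vanish on the remaining homogeneous components of $S$.

The family $\kappa$ clearly satisfies (A1) and (A2). Take $s \in S_h$ and $t \in S^{d(h)}$. Repeated use of (A3) gives $\lambda_{hF}(st)=s\lambda_F(t)$ for every finite $F \subseteq X_{d(h)}$. Since $F \mapsto hF$ is a bijection which preserves cardinalities, $\kappa_{hx}(st)=s\kappa_x(t)$ for $x \in X_{d(h)}$. If instead $t \in S^{e'}$ with $e' \neq d(h)$, both sides vanish. Thus $\kappa \in \cZ$.

Put $\sigma_k=\sum_{|F|=k}\lambda_F$. On $S^e$ we obtain
\begin{align*}
\sum_{x \in X_e}\lambda_x^2\kappa_x
&=\sum_{F \neq \emptyset}|F|!\,\lambda_F\sum_{x \in F}\lambda_x
=\sum_{F \neq \emptyset}|F|!\,\lambda_F\Big(\id-\sum_{x \in X_e \setminus F}\lambda_x\Big)\\
&=\sum_{k \geq 1}\big(k!\,\sigma_k-(k+1)!\,\sigma_{k+1}\big)=\sigma_1=\id .
\end{align*}
Hence $\tr(\lambda^2\kappa)=\id_S$. The family $\lambda^2\kappa$ is again admissible, so iteration proves the claim when $n$ is a power of $2$. The general case follows by absorbing surplus factors $\lambda$ into $\kappa$.
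\end{proof}

\begin{rem}
The identity above is the classical one from the birthday problem. If the $\lambda_x$ form a finite probability distribution, then $\lambda_x^2\kappa_x$ is the probability that $x$ is the first value to be repeated in a sequence of independent draws. What we need from it is that it has integer coefficients and is symmetric in the variables.
\end{rem}

\section{Separability}\label{sec:separability}

In this section, we lift products of admissible families to $S \otimes_R S$ (see Proposition~\ref{prop:lift}) and prove Theorem~\ref{thm:main}. After that, we specialize to object unital rings.

\begin{prop}\label{prop:lift}
For all $\lambda,\mu \in \cI$ there is an $S$-bimodule map $\theta : S \otimes_S S \to S \otimes_R S$ such that $m(\theta(s \otimes t))=\tr(\lambda\mu)(st)$ for all $s,t \in S$.
\end{prop}

\begin{proof}
Take $s \in S_h$, $t \in S$ and $x \in X_{r(h)}$, and put $x'=h^{-1}x$. By (A1) and (A4) we may write
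\begin{align*}
\lambda_x(s)&=\textstyle\sum_i a_ib_i, && a_i \in S_{g_i},\quad b_i \in S_{g_i^{-1}h},\quad g_i \in x,\\
\mu_{x'}(t)&=\textstyle\sum_j a_j'b_j', && a_j' \in S_{x'},\quad b_j' \in S.
\end{align*}
Since $x'=h^{-1}g_i\Delta$, each product $b_ia_j'$ belongs to $R$. Moving it across the tensor sign gives
\begin{equation}\label{eq:twoforms}
\sum_i a_i \otimes b_i\mu_{x'}(t)=\sum_j \lambda_x(s)a_j' \otimes b_j' .
\end{equation}
The left side does not involve the chosen expression for $\mu_{x'}(t)$, and the right side does not involve the one for $\lambda_x(s)$. So the common value, which we call $\theta_x(s,t)$, depends on neither. The left side shows that it is additive and right $S$-linear in $t$. The right side shows that it is additive in $s \in S_h$ and vanishes if $\lambda_x(s)=0$. By (A5), we may therefore put $\theta(s,t)=\sum_{x \in X_{r(h)}}\theta_x(s,t)$ and extend this to a biadditive map on $S \times S$.

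Take $u \in S_k$. We first show that $\theta(us,t)=u\theta(s,t)$. If $kh$ is defined, then $(kh)^{-1}kx=x'$ and $\lambda_{kx}(us)=u\lambda_x(s)$. The right side of \eqref{eq:twoforms} then gives $\theta_{kx}(us,t)=u\theta_x(s,t)$, and we sum over $x$. If $kh$ is not defined, then $us=0=u\lambda_x(s)$, and both sides vanish.

Next we show that $\theta(su,t)=\theta(s,ut)$. If $hk$ is defined, then $\lambda_x(su)=\sum_i a_i(b_iu)$, and (A3) gives
\[
\theta_x(su,t)=\sum_i a_i \otimes b_iu\mu_{k^{-1}x'}(t)=\sum_i a_i \otimes b_i\mu_{x'}(ut)=\theta_x(s,ut).
\]
If $hk$ is not defined, then $su=0$. Also $\mu_{x'}(ut)=0$ by (A1), because $r(x')=d(h) \neq r(k)$. So both sides vanish.

Thus $\theta$ induces an $S$-bimodule map on $S \otimes_S S$. Finally,
\[
m(\theta_x(s,t))=\lambda_x(s)\mu_{x'}(t)=\lambda_x\big(s\mu_{x'}(t)\big)=\lambda_x\mu_x(st),
\]
and $\lambda_x\mu_x(st)=0$ for $x \notin X_{r(h)}$.
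\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
We begin with sufficiency. Suppose that $S$ is firm and that $\lambda \in \cI$ has trace $\id_S$. Then $S=S^2$, so Proposition~\ref{prop:birthday} gives $\kappa \in \cZ$ with $\tr(\lambda^2\kappa)=\id_S$. Apply Proposition~\ref{prop:lift} to $\lambda$ and $\mu=\lambda\kappa \in \cI$. Then $m\theta$ is the multiplication map $S \otimes_S S \to S$, which is an isomorphism of $S$-bimodules. Hence $\theta(m\theta)^{-1}$ is a section of $m$.

We now prove necessity. Let $\sigma : S \to S \otimes_R S$ be an $S$-bimodule section of $m$. Its composite $\overline{\sigma}$ with the natural map to $S \otimes_S S$ is a section of the multiplication map $\overline{m} : S \otimes_S S \to S$. For $y \in S \otimes_S S$ and $t \in S$ we have $yt=\overline{m}(y) \otimes t$. Therefore $\overline{\sigma}(st)=\overline{\sigma}(s)t=s \otimes t$ for all $s,t \in S$. So $\overline{\sigma}$ is inverse to $\overline{m}$, and $S$ is firm. (This observation also appears in \cite[Section 3]{Lund}.)

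Let $p_x$ be the projection of $S \otimes_R S=\oplus_{x \in X}(S_x \otimes_R S)$ onto the summand indexed by $x$. It is right $S$-linear. If $s \in S_h$ and $x \in X_{d(h)}$, then $p_{hx}(sy)=sp_x(y)$ for all $y$. Indeed, $sS_{x'} \subseteq S_{hx'}$ for $x' \in X_{d(h)}$, and $sS_{x'}=\{0\}$ for all other $x'$. Hence the maps $\lambda_x'=mp_x\sigma$ satisfy (A2)--(A5), and their sum is $\id_S$.

For $s \in S_h$, let $\lambda_x(s)$ be the component of degree $h$ of $\lambda_x'(s)$, and extend additively. Since $S_xS$ is graded and contained in $\oplus_{r(g)=r(x)}S_g$, the family $\lambda$ satisfies (A1), (A4) and (A5). Also $\sum_x\lambda_x=\id_S$. To check (A2) and (A3), take $s \in S_h$ and $t \in S_k$. If $hk$ is not defined, both sides of each identity are zero. If $hk$ is defined, take components of degree $hk$ in the corresponding identities for $\lambda'$ and use cancellation in $\Gamma$. Thus $\lambda \in \cI$ and $\tr(\lambda)=\id_S$.
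\qed

\medskip

For $x \in X$, put $I_x=\sum_{g \in x}S_gS_{g^{-1}}$. This is the component of degree $r(x)$ of $S_xS$.

\begin{cor}\label{cor:objectunital}
Suppose that $S$ is object unital. Then the admissible families are the families of left multiplications by elements $c_x \in I_x$ such that each $X_e$ contains only finitely many $x$ with $c_x \neq 0$, and
\begin{equation}\label{eq:equivariant}
sc_x=c_{hx}s \qquad \text{for all } h \in \Gamma,\ s \in S_h,\ x \in X_{d(h)} .
\end{equation}
The extension $S/R$ is separable if and only if some such family satisfies $\sum_{x \in X_e}c_x=1_e$ for all $e \in \Gamma_0$.
\end{cor}

\begin{proof}
By (A1) and (A2), $\lambda_x$ is left multiplication by $c_x=\lambda_x(1_{r(x)}) \in S_{r(x)}$. Conversely, left multiplications by elements of $S_{r(x)}$ satisfy (A1) and (A2). Conditions (A3), (A4) and (A5) become \eqref{eq:equivariant}, the condition $c_x \in I_x$ and the finiteness condition, respectively. Since $S$ has local units, it is firm, and Theorem~\ref{thm:main} applies.
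\end{proof}

Theorem~\ref{thm:unital} is the case where $\Gamma$ has one object. In the object unital case we identify $\lambda$ with $c=(c_x)$ from now on, and we do the same for equivariant families. Taking $h=r(x)$ in \eqref{eq:equivariant} shows that $c_x \in Z(S_{r(x)})$.

We now show how the earlier criteria arise. Suppose that $S$ is object unital and that each $I_x$ contains an element $\epsilon_x$ with
\begin{equation}\label{eq:relativeepsilon}
\epsilon_xa=a \quad \text{and} \quad b\epsilon_x=b \qquad \text{for all } g \in x,\ a \in S_g,\ b \in S_{g^{-1}} .
\end{equation}
Write $\epsilon_x=\sum_i u_iv_i$ with $u_i \in S_{g_i}$, $v_i \in S_{g_i^{-1}}$ and $g_i \in x$. Let $C$ be the set of $z \in \prod_{e \in \Gamma_0}S_e$ such that $z_{r(\delta)}s=sz_{d(\delta)}$ for all $\delta \in \Delta$ and $s \in S_\delta$. For $z \in C$, put $\gamma_x(z)=\sum_i u_iz_{d(g_i)}v_i$. Let $C_{\rm fin}$ consist of those $z \in C$ for which each $X_e$ contains only finitely many $x$ with $\gamma_x(z) \neq 0$.

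\begin{cor}\label{cor:epsilon}
Under the assumption \eqref{eq:relativeepsilon}, the map $z \mapsto (\gamma_x(z))_{x \in X}$ is a bijection $C_{\rm fin} \to \cI$. Hence $S/R$ is separable if and only if some $z \in C_{\rm fin}$ satisfies $\sum_{x \in X_e}\gamma_x(z)=1_e$ for all $e \in \Gamma_0$.
\end{cor}

\begin{proof}
Take $z \in C_{\rm fin}$ and put $c_x=\gamma_x(z) \in I_x$. If $g \in x$ and $a \in S_g$, then $v_ia \in S_\Delta$, so $c_xa=\epsilon_xaz_{d(g)}=az_{d(g)}$. In particular $c_{e\Delta}=z_e$, so the map is injective. For $s \in S_h$ and $x \in X_{d(h)}$, the same formula applied to $su_i \in S_{hg_i}$ gives
\[
sc_x=\sum_i (su_i)z_{d(g_i)}v_i=c_{hx}s\epsilon_x=c_{hx}s .
\]
The last step holds because $c_{hx}s \in \sum_{g \in x}S_{hg}S_{g^{-1}}$. Thus $c \in \cI$.

Conversely, take $c \in \cI$ and put $z_e=c_{e\Delta}$. By \eqref{eq:equivariant}, $z \in C$ and $\gamma_x(z)=\sum_i c_xu_iv_i=c_x\epsilon_x=c_x$.
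\end{proof}

\begin{rem}\label{rem:recover}
(a) If $\Gamma$ is a group and $\Delta$ is trivial, then \eqref{eq:relativeepsilon} says that the grading is epsilon-strong, and $C=Z(S_e)$. Since $\gamma_g(z)a=az$ for $a \in S_g$, we have $\gamma_g(z)=0$ precisely when $z\epsilon_{g^{-1}}=0$. So Corollary~\ref{cor:epsilon} becomes Theorem~\ref{thm:NOP}.

(b) If the grading is strong, then \eqref{eq:relativeepsilon} holds for every $\Delta$, with $\epsilon_x=1_{r(x)}$. An element of $C$ is then determined by its values $z_f$ at one object $f$ of each connected component of $\Delta$. Here $z_f$ can be any element of $S_f$ which commutes with all $S_\delta$ for $\delta$ in the isotropy group of $\Delta$ at $f$. In these coordinates, $\sum_{x \in X_e}\gamma_x(z)$ is the relative trace at $e$ used in Theorem~\ref{thm:CL}. By \eqref{eq:equivariant}, it suffices to test one object in each connected component of $\Gamma$.
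\end{rem}

\section{Semisimplicity and Hereditarity}\label{sec:hereditary}

In this section, we compare projective dimensions over $S$ and over $S_H$ (see Theorem~\ref{thm:pd}). For the remainder of the article, $S$ is a non-zero unital ring graded by a group $G$ with identity $e$.

The usual transfer of hereditarity along a separable extension requires $S$ to be projective over the subring (see \cite[Section 4]{NOP}). Some such condition is needed in general, as the split separable extension $\mathbb{Z} \subseteq \mathbb{Z} \times \mathbb{Z}/4\mathbb{Z}$ shows. In the graded setting we can do without it, although $S$ need not even be flat over $S_e$ (see Example~\ref{ex:nonflat}).

\begin{thm}\label{thm:pd}
Let $H$ be a subgroup of $G$, put $R=S_H$, and suppose that $S/R$ is separable. Then $\pd_S M \leq \pd_R M$ for every left or right $S$-module $M$. In particular, if $R$ is semisimple, left hereditary or right hereditary, then $S$ has the same property.
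\end{thm}

\begin{proof}
By passing to the opposite ring, it is enough to treat left modules. Choose $c \in \cI$ of trace $1$, and write $c_x=\sum_i a_{x,i}b_{x,i}$ with $a_{x,i} \in S_g$ and $b_{x,i} \in S_{g^{-1}}$ for some $g \in x$ depending on $i$. We use only finitely many pairs $(x,i)$. Put $z=c_H$, which lies in $Z(R)$ by \eqref{eq:equivariant}, and let $E : S \to R$ be the projection along the grading. For $t \in S_{g^{-1}}$ we have
\[
zt=tc_{gH}=\sum_{x,i}E(ta_{x,i})b_{x,i}.
\]
Thus multiplication by $z$ on ${}_RS$ factors through a free $R$-module. It follows that $z$ annihilates $\Ext_R^j(P,-)$ for every free $S$-module $P$ and every $j \geq 1$.

Suppose that $\pd_R M \leq n$. Choose exact sequences of $S$-modules $0 \to M_{l+1} \to P_l \to M_l \to 0$, with $M_0=M$ and each $P_l$ free. For $j \geq 1$ there are exact sequences of $Z(R)$-modules
\[
\Ext_R^j(P_l,-) \to \Ext_R^j(M_{l+1},-) \to \Ext_R^{j+1}(M_l,-).
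\]
By induction on $l$, the element $z^l$ annihilates $\Ext_R^{n+1-l}(M_l,-)$ for $0 \leq l \leq n$. In particular, $z^n$ annihilates the class in $\Ext_R^1(M_n,M_{n+1})$ of the surjection $\pi : P_n \to M_n$. So there is an $R$-linear map $\varphi : M_n \to P_n$ with $\pi\varphi(w)=z^nw$ for all $w \in M_n$.

By Proposition~\ref{prop:birthday}, there is $\kappa \in \cZ$ with $\sum_x c_x^{n+2}\kappa_x=1$. Apply Proposition~\ref{prop:lift} to $c$ and $c\kappa$. By \eqref{eq:twoforms},
\[
\theta(1 \otimes 1)=\sum_{x,i}a_{x,i} \otimes b_{x,i}c_x\kappa_x ,
\]
and this element commutes with $S$. Hence $\Phi(w)=\sum_{x,i}a_{x,i}\varphi(b_{x,i}c_x\kappa_xw)$ defines an $S$-linear map $M_n \to P_n$. Since $a_{x,i}z=c_xa_{x,i}$, we get $\pi\Phi(w)=\sum_x c_x^{n+2}\kappa_xw=w$. Therefore $M_n$ is projective over $S$, and $\pd_S M \leq n$.
\end{proof}

\section{Strongly Graded Corners}\label{sec:corners}

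In this section, we show how separable graded rings are built from strongly graded ones (see Theorem~\ref{thm:structure}). From now on, $R=S_e$, $I_g=S_gS_{g^{-1}}$ and $K=Z(S) \cap R$. Admissible families are taken with respect to the trivial subgroup, so they are indexed by $G$. For a maximal ideal $\mm$ of $K$, let $K_\mm^h$ be the Henselization of $K_\mm$. This is a Henselian local ring which is faithfully flat over $K_\mm$ (see \cite{Raynaud}).

\begin{defi}
A \emph{separable strong corner} of $S$ is a graded ring $fSf$, where $f \in Z(R)$ is an idempotent with $SfS=S$, such that $fSf$ is a finite product of graded rings, each of which is strongly graded by a finite subgroup of $G$ and separable over its principal component.
\end{defi}

The next lemma is the standard Morita argument.

\begin{lem}\label{lem:morita}
Let $f \in R$ be an idempotent with $SfS=S$. If $fSf$ is separable over $fRf$, then $S/R$ is separable.
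\end{lem}

\begin{proof}
Write $1=\sum_i p_iq_i$ with $p_i \in Sf$ and $q_i \in fS$. Let $y$ be the image in $S \otimes_R S$ of a separability element for $fSf$ over $fRf$, and put $Y=\sum_i p_iyq_i$. Then $m(Y)=1$. For $s \in S$ we have $q_ksp_i \in fSf$, so
\[
sY=\sum_{i,k}p_k(q_ksp_i)yq_i=\sum_{i,k}p_ky(q_ksp_i)q_i=Ys. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:structure}
Consider the following assertions:
\begin{itemize}
\item[(i)] $S$ has a separable strong corner;
\item[(ii)] $S/R$ is separable;
\item[(iii)] $S \otimes_K K_\mm^h$ has a separable strong corner for every maximal ideal $\mm$ of $K$.
\end{itemize}
Then {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}. If $S$ is finitely generated as a $K$-algebra, then {\rm (ii)} and {\rm (iii)} are equivalent. If $K$ is a finite product of Henselian local rings, then all three are equivalent.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): A finite product of separable extensions is separable, so Lemma~\ref{lem:morita} applies.

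(ii)$\Rightarrow$(iii): Choose $c \in \cI$ of trace $1$, and let $F_0=\{g \in G \mid c_g \neq 0\}$. By \eqref{eq:equivariant}, the elementary symmetric functions of the $c_g$ commute with every $S_h$. Hence the polynomial
\[
P(\xi)=\xi\prod_{g \in F_0}(\xi-c_g)
\]
has coefficients in $K$, and $P(c_g)=0$ for all $g \in G$. Put $K'=K_\mm^h$, with maximal ideal $\mm'$, and $S'=S \otimes_K K'$. We keep the notation $c$ for the image of the family in $S'$, which is admissible and has trace $1$.

\emph{Step 1: idempotents.} By Hensel's lemma, $P=P_0P_1$ with monic $P_0,P_1 \in K'[\xi]$ such that $P_0 \equiv \xi^n \pmod{\mm'}$ for some $n$, the element $P_1(0)$ is a unit, and $UP_0+VP_1=1$ for some $U,V \in K'[\xi]$. From $P(0)=0$ we get $P_0(0)=0$. Put $f_g=U(c_g)P_0(c_g)$. Then
\[
f_g(1-f_g)=U(c_g)V(c_g)P(c_g)=0,
\]
so $f_g$ is idempotent. It is a polynomial in $c_g$ without constant term, and the coefficients are central and independent of $g$. Hence $(f_g)$ is an admissible family for $S'$.

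We claim that the idempotent $w=\prod_{g \in F_0}(1-f_g)$ is zero. Let $B$ be the $K'$-subalgebra of $S'$ generated by the $c_g$. It is commutative and module-finite over $K'$, so $\mm'B$ lies in its Jacobson radical. Since $(1-f_g)P_0(c_g)=V(c_g)P(c_g)=0$, we have $wc_g^n \in \mm'B$ for all $g \in F_0$. Thus $w=w\big(\sum_{g \in F_0}c_g\big)^{n|F_0|} \in \mm'B$, and the claim follows.

\emph{Step 2: the corner.} For a finite set $F \subseteq G$, put
\[
a_F=\prod_{g \in F}f_g\prod_{g \in G \setminus F}(1-f_g).
\]
These are orthogonal central idempotents of $S'_e$ with sum $1$. They vanish unless $F \subseteq F_0$, and $a_\emptyset=w=0$. Moreover, $sa_F=a_{hF}s$ for $s \in S_h'$. Let $\mathcal{F}$ be a set of representatives for the orbits of $G$, acting by left translation, on the non-empty finite subsets of $G$. We choose it so that $e \in F$ for all $F \in \mathcal{F}$, and we put $f=\sum_{F \in \mathcal{F}}a_F$. If $F \in \mathcal{F}$ and $g \in G$, then $g \in gF$, and so
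\begin{equation}\label{eq:full}
a_{gF}=a_{gF}f_g \in a_{gF}S_g'S_{g^{-1}}'=S_g'a_FS_{g^{-1}}' .
\end{equation}
Therefore $S'fS'=S'$.

We have $a_{F'}S_h'a_F=\{0\}$ unless $F'=hF$. Hence $fS'f$ is the product of the finitely many non-zero rings $T_F=a_FS'a_F$, for $F \in \mathcal{F}$, and $T_F$ is graded by the stabilizer $H_F$ of $F$. Since $e \in F$, we have $H_F \subseteq F$, so $H_F$ is finite. Applying \eqref{eq:full} with $g \in H_F$ shows that $T_F$ is strongly graded by $H_F$.

Finally, let $L$ be a set of representatives for the cosets $H_Fl$ in $G$, and put $c_h'=a_F\sum_{l \in L}c_{hl}$ for $h \in H_F$. These elements lie in $(T_F)_e=(T_F)_h(T_F)_{h^{-1}}$, they satisfy \eqref{eq:equivariant} in $T_F$, and their sum is $a_F$. By Theorem~\ref{thm:unital}, $T_F$ is separable over $(T_F)_e$.

(iii)$\Rightarrow$(ii), when $S$ is generated by $s_1,\ldots,s_k$ as a $K$-algebra: The set $N$ of elements of $S \otimes_R S$ which commute with $S$ is the kernel of the $K$-linear map $y \mapsto (s_iy-ys_i)_{i=1}^k$. Its formation therefore commutes with the flat base change $K \to K_\mm^h$. By (iii) and the implication (i)$\Rightarrow$(ii) for $S \otimes_K K_\mm^h$, the class of $1$ in the $K$-module $S/m(N)$ vanishes after each such base change. By faithful flatness it vanishes in each localization at a maximal ideal. Thus $1 \in m(N)$.

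(iii)$\Rightarrow$(i), when $K$ is a finite product of Henselian local rings: In this case $S$ is the product of the rings $S \otimes_K K_\mm^h$, and we take the product of their corners.
\end{proof}

\begin{rem}\label{rem:end}
If $T=fSf$ is a separable strong corner, then $Sf=T \oplus (1-f)Sf$ is a finitely generated projective graded right $T$-module, and $S \cong \End_T(Sf)$ as graded rings. Conversely, let $T$ be a finite product of rings that are strongly graded by finite subgroups and separable over their principal components. Let $Q$ be a finitely generated projective graded right $T$-module. By Lemma~\ref{lem:morita}, $\End_T(T \oplus Q)$ is separable over its principal component.

So, when $K$ is a finite product of Henselian local rings, $S/R$ is separable if and only if $S$ is of the form $\End_T(T \oplus Q)$. The condition on $K$ holds for every graded algebra which is module-finite over a complete Noetherian local ring, in particular for every finite-dimensional graded algebra over a field. The implication (ii)$\Rightarrow$(i) fails for a general local ring $K$ (see Proposition~\ref{prop:prime}). We make no claim about (iii)$\Rightarrow$(ii) without a finiteness assumption.
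\end{rem}

\section{When Separability Forces a Strong Grading}\label{sec:strong}

In this section, we give conditions on $R$ under which the question from \cite{LVV} has a positive answer (see Theorem~\ref{thm:LVV}). Put $\Supp(S)=\{g \in G \mid S_g \neq \{0\}\}$. A ring is called \emph{indecomposable} if $0$ and $1$ are its only central idempotents.

\begin{prop}\label{prop:support}
If $S/R$ is separable, then $\Supp(S)$ is finite.
\end{prop}

\begin{proof}
Take $c \in \cI$ of trace $1$, with finite support $F_0$. If $s \in S_h$ is non-zero, then $c_{hg}s=sc_g \neq 0$ for some $g \in G$. Thus $g,hg \in F_0$, and $h \in F_0F_0^{-1}$.
\end{proof}

\begin{thm}\label{thm:LVV}
Suppose that $S/R$ is separable and that either $Z(R)$ is local or $R$ is commutative. Then $S$ is epsilon-strongly graded. If, in addition, $R$ is indecomposable (which is automatic in the first case), then $\Supp(S)$ is a finite subgroup of $G$ and $S$ is strongly graded by it.
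\end{thm}

\begin{proof}
Fix $c \in \cI$ of trace $1$. For each $g \in G$ we must find $\epsilon_g \in I_g$ which acts as the identity on $S_g$ from the left and on $S_{g^{-1}}$ from the right.

\emph{Suppose that $Z(R)$ is local.} Then some $c_k$ is a unit, so $S_kS_{k^{-1}}=R$. It follows that $S_{k^n}S_{k^{-n}}=R$ for all $n \geq 0$. By Proposition~\ref{prop:support}, $k$ has finite order, and hence $S_{k^{-1}}S_k=R$ as well. Take $g \in G$. Then $S_{gk}=S_{gk}S_{k^{-1}}S_k \subseteq S_gS_k$, so the element $b=c_{gk}$ lies in $S_gS_kS_{k^{-1}g^{-1}} \subseteq I_g$. By \eqref{eq:equivariant},
\[
bS_g=S_gc_k=S_g \qquad \text{and} \qquad S_{g^{-1}}b=c_kS_{g^{-1}}=S_{g^{-1}} .
\]
Thus $bI_g=I_g$, and there is $\epsilon_g \in I_g$ with $b=b\epsilon_g=\epsilon_gb$. By the displayed equalities, $\epsilon_g$ has the required properties.

\emph{Suppose that $R$ is commutative.} Put $z=c_e$. Take $k \in G$, put $J=I_{k^{-1}}$, and write $c_k=\sum_i a_ib_i$ with $a_i \in S_k$ and $b_i \in S_{k^{-1}}$. We claim that
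\begin{equation}\label{eq:nakayama}
(z^N-y)J=\{0\} \qquad \text{for some } N \geq 1 \text{ and } y \in J .
\end{equation}
Let $J_0 \subseteq J$ be the ideal generated by the finitely many elements $b_ia_j$. For $t \in S_{k^{-1}}$ and $s \in S_k$, the relation $zt=tc_k$ gives
\[
zts=\sum_i (ta_i)(b_is) \qquad \text{and} \qquad z^2ts=\sum_{i,j}(ta_i)(b_ia_j)(b_js).
\]
So $zJ \subseteq J^2$ and $z^2J \subseteq J_0$, whence $z^5J_0 \subseteq z^4J^2 \subseteq J_0^2$. By the determinant trick, $(z^{5n}-y_0)J_0=\{0\}$ for some $n \geq 1$ and $y_0 \in J_0$. Then \eqref{eq:nakayama} holds with $N=5n+2$ and $y=z^2y_0$.

Now take $g,h \in G$ and apply this to $k=g^{-1}h$. Write $c_h=\sum_l a_l'b_l'$ with $a_l' \in S_h$ and $b_l' \in S_{h^{-1}}$, and put
\[
y'=\sum_l a_l'yb_l' \in S_hS_{k^{-1}}S_kS_{h^{-1}} \subseteq I_g .
\]
For $s \in S_g$ we have $c_hs=sc_k$ and $b_l'sa_i \in J$. Since $a_l'z=c_ha_l'$, we get
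\[
y'c_hs=\sum_{l,i}a_l'y(b_l'sa_i)b_i=\sum_l a_l'z^Nb_l'sc_k=c_h^{N+2}s .
\]
So the ideal $I_g+\Ann({}_RS_g)$ contains a power of each $c_h$. As $\sum_h c_h=1$, it contains $1$. Hence some $\epsilon_g \in I_g$ acts as the identity on $S_g$ from the left. The same argument in the opposite ring gives $\epsilon_g' \in I_g$ which acts as the identity on $S_{g^{-1}}$ from the right. Then $\epsilon_g=\epsilon_g\epsilon_g'=\epsilon_g'$.

\emph{Suppose finally that $R$ is also indecomposable.} Each $\epsilon_g$ is the identity of an ideal of $R$, and so is a central idempotent. Thus $I_g=R$ for all $g \in \Supp(S)$. If $g,h \in \Supp(S)$, then $S_gS_hS_{h^{-1}}S_{g^{-1}}=R$, so $gh \in \Supp(S)$. Being finite and non-empty, $\Supp(S)$ is a subgroup, and $S$ is strongly graded by it.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we give separable graded rings which are not epsilon-strongly graded. The first shows that the hypotheses in Theorem~\ref{thm:structure} and Theorem~\ref{thm:LVV} cannot simply be dropped.

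Let $\mathbb{F}$ be a field, and let $B \subseteq \mathbb{F}(t)$ be the ring of rational functions with no pole at $0$ or $1$. Put $u=1-t$. Then $B$ is a principal ideal domain whose maximal ideals are $tB$ and $uB$. Let $\tau$ be the $\mathbb{F}$-automorphism of $B$ which interchanges $t$ and $u$. Let $T=B \oplus B\delta$ be the associated skew group ring of $\mathbb{Z}_2$, so that $\delta^2=1$ and $\delta b=\tau(b)\delta$. Consider the graded subring
\[
S=\begin{pmatrix} T & T \\ uT & B+uT \end{pmatrix}
\]
of $M_2(T)$. Its components are
\[
S_0=R=\begin{pmatrix} B & B \\ uB & B \end{pmatrix}
\qquad \text{and} \qquad
S_1=J\delta, \quad \text{where } J=\begin{pmatrix} B & B \\ uB & uB \end{pmatrix}.
\]

\begin{prop}\label{prop:prime}
The ring $R$ is prime, hereditary and Noetherian, $Z(R)$ has exactly two maximal ideals, and $K$ is local. The extension $S/R$ is separable, but $S$ is not epsilon-strongly graded and has no separable strong corner.
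\end{prop}

\begin{proof}
The ring $R$ is a standard hereditary $B$-order in $M_2(\mathbb{F}(t))$ (see \cite[Section 39]{Reiner}), and $Z(R)=B$. The ring $K$ consists of the $b \in B$ fixed by $\tau$. Such an element satisfies $b(0)=b(1)$, so it is a unit precisely when $b(0) \neq 0$. Hence $K$ is local.

A direct calculation gives $S_1S_1=J\tau(J)=J$. Let $c_0$ and $c_1$ be the scalar matrices $t$ and $u$. Then $c_0 \in S_0S_0$, $c_1 \in S_1S_1$ and $c_0+c_1=1$. Both elements are central in $R$, and $sc_0=c_1s$ and $sc_1=c_0s$ for $s \in S_1$. By Theorem~\ref{thm:unital}, $S/R$ is separable.

The ideal $S_1S_1=J$ of the prime ring $R$ is non-zero and proper, so it has no identity. Thus the grading is not epsilon-strong. The only non-zero idempotent of $Z(R)$ is $1$, and $S$ is not a product of rings strongly graded by subgroups. So there is no separable strong corner.
\end{proof}

For the remaining examples, let $M$ be a non-zero module over a commutative unital ring $k$, and put
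\[
A=\begin{pmatrix} k & M \\ 0 & k \end{pmatrix}, \qquad
p_0=1, \qquad
p_1=\begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix}, \qquad
p_2=\begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}.
\]
Let $E_{ij}$, for $i,j \in \mathbb{Z}_3$, be matrix units. Define $S=\oplus_{i,j}\,p_iAp_jE_{ij} \cong M_2(A)$, and grade it by $\mathbb{Z}_3$ by giving the $(i,j)$ entry degree $i-j$. Then $R=S_0 \cong A \times k \times k$. The elements
\[
c_i=p_iE_{ii}=(p_iE_{i0})(p_iE_{0i}) \in S_iS_{-i}
\]
satisfy \eqref{eq:equivariant} and have sum $1$, so $S/R$ is separable.

\begin{exa}\label{ex:nonflat}
The $(2,1)$ entry of $S_1$ is $p_2Ap_1 \cong M$. The same entry of $S_1S_{-1}S_1$ is zero, because $p_1Ap_2=\{0\}$. So not even the identity $S_gS_{g^{-1}}S_g=S_g$, which holds for all epsilon-strong gradings, follows from separability. Moreover, this entry is a direct summand of $S$ as an $R$-bimodule. For $k=\mathbb{Z}$ and $M=\mathbb{Q}/\mathbb{Z}$, the ring $S$ is therefore neither flat nor finitely generated over $R$, on either side.
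\end{exa}

An epsilon-strong grading by a finite group always gives a Frobenius extension (see \cite[Section 4]{NOP}). We end by showing that a separable grading need not. Following \cite{CK}, an extension $S/R$ is \emph{biseparable} if it is separable, $R$ is an $R$-bimodule direct summand of $S$, and $S$ is finitely generated and projective over $R$ on both sides. G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} showed that such an extension need not be Frobenius. Caenepeel and Kadison \cite[Problem 3.8]{CK} also asked whether it must be quasi-Frobenius. We only need the following part of the definition (see \cite[Section 1]{CK}): if $S/R$ is left or right quasi-Frobenius, then at least one of the $S$-modules $\Hom_R(S_R,R_R)$ and $\Hom_R({}_RS,{}_RR)$ is projective.

\begin{prop}\label{prop:QF}
If $k$ is a field and $M=k$, then $S/R$ is a biseparable extension of finite-dimensional algebras which is neither left nor right quasi-Frobenius.
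\end{prop}

\begin{proof}
We have seen that $S/R$ is separable, and the grading splits the inclusion of $R$. Put $w=c_1+c_2$. This is a central idempotent of $R$, with $wR \cong k \times k$ and $(1-w)R \cong A$. The left $A$-module $(1-w)S \cong A \oplus Ap_1 \oplus Ap_2$ is projective, and so is the right $A$-module $S(1-w)$. Since $wR$ is semisimple, $S/R$ is biseparable.

As $p_1+p_2=1$, we have $SwS=S$, so $wS$ is a projective generator among right $S$-modules. The left $S$-module $\Hom_R({}_RS,{}_RR)$ has the direct summand $\Hom_{wR}(wS,wR) \cong \Hom_k(wS,k)$, which is an injective cogenerator. If this summand were projective, then $S$ would be self-injective. But $S$ is Morita equivalent to the algebra $A$ of upper triangular $2 \times 2$ matrices, which is not self-injective. The same argument with $Sw$ shows that $\Hom_R(S_R,R_R)$ is not projective.
\end{proof}

\end{document}
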